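\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\quot{/\!\!/}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\M{\mathcal{M}}\def\Rep{\mathcal{R}}\def\W{\mathcal{W}}\def\Fl{\mathcal{P}}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}
\def\hom{\mathsf{Hom}}\def\vs{\mathrm{vs}}\def\gr{\mathrm{gr}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\uu{\mathfrak{u}}\def\dd{\mathfrak{d}}\def\zz{\mathfrak{z}}

\title[Mixed Hodge structures for virtually solvable groups]{Mixed Hodge structures on character varieties of virtually solvable groups}
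\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated group without non-abelian free subgroups, and $G$ a connected complex reductive group. We compute the real mixed Hodge structure on every connected component of $\hom(\Gamma,G)$ and of $\hom(\Gamma,G)\quot G$. It is split and of Hodge-Tate type, and its Hodge numbers are given by the cohomology of a finite category that replaces the Weyl group. For an arbitrary finitely generated group, the same holds on the locus of virtually solvable representations. We also characterize the groups for which the formulas of Florentino, Lawton and Silva for nilpotent groups remain valid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group of rank $m$, with maximal torus $T$, Weyl group $W$, and basic invariant polynomials $f_1,\dots,f_m$ of degrees $d_1,\dots,d_m$. Let $\Gamma$ be a finitely generated group with first Betti number $r$. For $\Gamma$ nilpotent, Florentino, Lawton and Silva \cite{FLS} proved that the identity components $R^0$ of $\hom(\Gamma,G)$ and $M^0$ of $\hom(\Gamma,G)\quot G$ have the mixed Hodge structures (MHS) of $(G/T)\times_WT^r$ and $T^r/W$. Their mixed Hodge polynomials are then
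\begin{align}
\mu_{R^0}&=\frac1{|W|}\prod_{j=1}^m\bigl(1-(t^2uv)^{d_j}\bigr)\sum_{w\in W}\frac{\det(1+tuv\,w)^r}{\det(1-t^2uv\,w)},\label{eq:FLS-R}\\
\mu_{M^0}&=\frac1{|W|}\sum_{w\in W}\det(1+tuv\,w)^r,\label{eq:FLS-M}
\end{align}
where $w$ acts on the Lie algebra $\mathfrak t$ of $T$.

That theorem builds on \cite{Ba,Be,BS,FS,RS}. Since then, Li and Singh \cite{LS} have made \eqref{eq:FLS-M} explicit for symplectic and orthogonal groups. Bolognese, Felisetti, Gross, K\"uronya, Nam and Ulirsch \cite[Proposition 2.5]{BFG} have identified $M^0$ with $T^r/W$, up to homeomorphism, for finitely presented groups that become nilpotent when their torsion elements are killed. In all these cases a single torus covers $M^0$. This fails already for the Klein bottle group. For crystallographic groups, Ramras \cite{Ra} has studied the moduli spaces of $\mathrm U(n)$-representations as $n\to\infty$.

In this article we remove both the nilpotency hypothesis and the restriction to the identity component. Let
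\[
\Rep^{\vs}\subset\hom(\Gamma,G),\qquad \M^{\vs}\subset\hom(\Gamma,G)\quot G
\]
be the set of representations with virtually solvable image and its image in the quotient. Both are Zariski closed (Proposition \ref{prop:flats}). By the Tits alternative, \emph{they are the whole representation and character varieties whenever $\Gamma$ has no non-abelian free subgroup}, for instance when $\Gamma$ is virtually solvable or amenable. Throughout, $M$ is any union of connected components of $\M^{\vs}$, and $R\subset\Rep^{\vs}$ is its preimage.

\begin{thm}\label{thm:MHS}
For every finitely generated $\Gamma$, both $R$ and $M$ are of Hodge-Tate type. More precisely, $H^k(R,\R)$ is a direct sum of Tate structures $\R(-p)$, and $H^k(M,\Q)$ is a direct sum of Tate structures $\Q(-p)$. The integral MHS of $R$ and of $M$ coincide with those of the simplicial varieties $X_\bullet$ and $Y_\bullet$ of Section \ref{sec:model}, which are built from finite quotients of products of tori and homogeneous spaces.
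\end{thm}

The Hodge numbers are expressed through the \emph{Weyl category} $\W$ of $M$, defined in Section \ref{sec:flats}. It has finitely many isomorphism classes and finite sets of morphisms. An object $c$ consists of a reductive subgroup $L\subset G$ of maximal rank and a torus of representations that normalize $L$. The group $\Gamma$ acts on the centre $\zz_c$ of the Lie algebra of $L$, and we obtain two functors
\[
\uu_c=H^1(\Gamma,\zz_c),\qquad \dd_c=H^0(\Gamma,\zz_c).
\]
Form the Koszul complex
\[
\mathsf K(c)=\Lambda\uu_c^*\otimes S\dd_c^*\otimes\Lambda(y_1,\dots,y_m),\qquad dy_j=f_j|_{\dd_c},
\]
where $\uu^*$, $\dd^*$ and $y_j$ have degrees $1$, $2$, $2d_j-1$ and Hodge degrees $1$, $1$, $d_j$. Let $\mathsf K_p$ be its summand of Hodge degree $p$.

\begin{thm}\label{thm:formula}
For every finitely generated $\Gamma$, we have
\begin{align}
\mu_R(t,u,v)&=\sum_{k,p}\dim\mathbb H^k(\W;\mathsf K_p)\;t^k(uv)^p,\label{eq:R}\\
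\mu_M(t,u,v)&=\sum_{i,p}\dim H^i(\W;\Lambda^p\uu^*)\;t^{i+p}(uv)^p.\label{eq:M}
\end{align}
\end{thm}

Here $H^i(\W;-)$ is the $i$-th derived inverse limit and $\mathbb H$ is its extension to complexes. Lemma \ref{lem:cochains} computes both by finite linear algebra. If $\W$ is replaced by the group $W$, with $\uu=\mathfrak t^r$ and $\dd=\mathfrak t$, the right-hand sides become \eqref{eq:FLS-R} and \eqref{eq:FLS-M}. Our last theorem gives the exact range of validity of those two formulas. Let $\Gamma\to\Z^r$ be the maximal free abelian quotient.

\begin{thm}\label{thm:criterion}
Let $R^0\subset\Rep^{\vs}$ and $M^0\subset\M^{\vs}$ be the identity components. The following are equivalent.
\begin{enumerate}
\item $H^1(\Gamma,\C_\chi)=0$ for every character $\chi\neq1$ of $\Z^r$ of finite order.
\item For all $G$, the natural maps $(G/T)\times_WT^r\to R^0$ and $T^r/W\to M^0$ induce isomorphisms of rational MHS.
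\item Formulas \eqref{eq:FLS-R} and \eqref{eq:FLS-M} both hold for $G=\SL(n,\C)$, for all $n$.
\end{enumerate}
\end{thm}

Condition (1) holds for nilpotent groups, for the groups $BS(1,n)$ with $|n|\ge2$, and for $\Z^2\rtimes\Z$ with hyperbolic monodromy. It fails for the Klein bottle group, for $\Z\wr\Z$, and for non-cyclic free metabelian groups.

\begin{rem}
Virtual solvability cannot be dropped from Theorem \ref{thm:MHS}. For example, the $\SL(2,\C)$-character variety of the figure-eight knot group is well known to be the connected union of a line and a curve of genus one, so it is not of Hodge-Tate type. We do not decide whether the splitting for $R$ always holds over $\Q$.
\end{rem}

The proofs run as follows. We cover the closed orbits of $R$ by translated tori, called flats, in such a way that each representation lies in a smallest one. Chains of flats form a smooth simplicial variety, which we compare with $R$ fibrewise over $M$. The comparison extends the method of Baird \cite{Ba} and uses Kempf-Ness theory, as in \cite{Be}. A Cartan involution then splits the MHS of $R$, and an analogue of the expanding maps of Epstein and Shub \cite{ES} splits that of $M$. The category $\W$ is modelled on Quillen's category of elementary abelian subgroups \cite{Qu}, and $\mathsf K$ on Cartan's model of a homogeneous space.

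Section \ref{sec:prelim} collects background, and Section \ref{sec:flats} constructs $\W$. Theorems \ref{thm:MHS} and \ref{thm:formula} are proved in Sections \ref{sec:rep} and \ref{sec:char}, and Theorem \ref{thm:criterion} in Section \ref{sec:identity}. Section \ref{sec:examples} contains closed formulas for free metabelian groups in $\SL(2,\C)$. It also shows that the Betti numbers of arbitrary finite complexes enter \eqref{eq:M}, even for virtually abelian groups.

\section{Character Varieties and Mixed Hodge Structures}\label{sec:prelim}

\subsection{Character Varieties}

Let $\pi:\hom(\Gamma,G)\to\hom(\Gamma,G)\quot G$ be the quotient map. A representation is \emph{semisimple} if its orbit is closed. Equivalently, the Zariski closure of its image is reductive \cite[Theorem 3.6]{Ri}. By the Hilbert-Mumford criterion, every $\rho$ has in its orbit closure a semisimple representation whose image is the quotient of $\rho(\Gamma)$ by a unipotent subgroup. Hence $\Rep^{\vs}=\pi^{-1}(\M^{\vs})$. Fix a maximal compact subgroup $K\subset G$.

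\begin{lem}\label{lem:stalk}
Let $X$ be an affine $G$-variety, $q:X\to X\quot G$ its quotient, and $O$ the closed orbit over a point $y$. Then restriction is an isomorphism $(R^jq_*\Z)_y\to H^j(O,\Z)$.
\end{lem}

\begin{proof}
By Neeman and Schwarz \cite{Ne,Sc}, $X$ deformation retracts onto its Kempf-Ness set $N$ by a homotopy that preserves the fibres of $q$, and $N/K\to X\quot G$ is a homeomorphism. So $q$ may be replaced by the proper map $q|_N$. Its fibre over $y$ is a $K$-orbit whose inclusion in $O$ is a homotopy equivalence. Apply proper base change.
\end{proof}

\subsection{Mixed Hodge Structures}

We write $\mu_X=\sum h^{k,p,q}(X)\,t^ku^pv^q$, and say that $X$ is of \emph{Hodge-Tate type} if $h^{k,p,q}(X)=0$ for $p\ne q$. Coefficients are complex unless indicated. We use the following facts.

\begin{enumerate}
\item[(H1)] A simplicial variety $X_\bullet$ has a functorial MHS, and $E_1^{n,j}=H^j(X_n)\Rightarrow H^{n+j}(X_\bullet)$ is a spectral sequence of MHS \cite[\S8.3]{De3}.

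\item[(H2)] For $X$ smooth, let $\A(X)$ be the direct limit, over the normal crossing compactifications of $X$, of the logarithmic Dolbeault algebras. It is functorial in $X$ and filtered by the holomorphic degree $F$. Put $\B(X)=\gr_F\A(X)$. The differential of $\A(X)$ is strict, and $H^k(\B(X))=\gr_FH^k(X)$. The same holds for the total complex of a smooth simplicial variety \cite[\S3.2]{De2}, \cite[\S8.1]{De3}.

\item[(H3)] For $Z\subset G$ connected reductive, $H^*(BZ)$ lies in even degrees and $H^{2p}(BZ)$ has type $(p,p)$. Also, $G$ is of Hodge-Tate type \cite[\S9.1]{De3}. Hence so is $G/Z$, by the Leray spectral sequence of $G/Z\to BZ$. By Franz and Weber \cite[\S1]{FW}, the weight $2p$ part of $H^k(G/Z)$ has the dimension of $\operatorname{Tor}_{2p-k}^{H^*(BG)}(H^*(BZ),\C)$ in internal degree $2p$. Thus $h^{k,p,p}(G/Z)$ is the dimension of the cohomology of
\[
H^*(BZ)\otimes\Lambda(y),\qquad dy_j=f_j,
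\]
in degree $k$ and Hodge degree $p$. Here $\Lambda(y)=\Lambda(y_1,\dots,y_m)$.
\end{enumerate}

\subsection{Cohomology of Categories}

Let a group $H$ act on a poset $\mathcal S$. An \emph{$n$-chain} is a sequence $\sigma=(c_0\le\dots\le c_n)$, and $H_\sigma$ is its stabilizer. A \emph{coefficient system} assigns to each chain a vector space $\Theta(\sigma)$, equivariantly, together with compatible maps from the values on its subchains. The invariant cochains
\[
C^n_H(\mathcal S;\Theta)=\Bigl(\prod_\sigma\Theta(\sigma)\Bigr)^H=\prod_{\sigma\bmod H}\Theta(\sigma)^{H_\sigma}
\]
form a complex under the simplicial differential. As usual, one may discard the chains with repetitions without changing its cohomology.

Suppose we are given subgroups $Z_c\subset H_c$ of finite index, with $Z_{hc}=hZ_ch^{-1}$, and with $Z_{c'}\subset Z_c$ whenever $c\le c'$. They define a category $\mathcal C$ with object set $\mathcal S$ and
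\begin{equation}\label{eq:cat}
\operatorname{Mor}(c,c')=\{h\in H: hc\le c'\}/Z_c .
\end{equation}
For a contravariant functor $\Phi$ from $\mathcal C$ to vector spaces, put $H^i(\mathcal C;\Phi)=\operatorname{Ext}^i(\C,\Phi)=\lim^i\Phi$.

\begin{lem}\label{lem:cochains}
\begin{enumerate}
\item The complex $C_H^\bullet(\mathcal S;\Phi(c_0))$ computes $H^*(\mathcal C;\Phi)$. For a complex of functors, its total complex computes $\mathbb H^*$.
\item Suppose that, for some $e$, every set $\operatorname{Mor}(c,e)$ is a single nonempty orbit of $H_e$. Then $H^*(\mathcal C;\Phi)=\Phi(e)^{H_e}$, in degree $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_n(c)$ have as basis the $Z_c$-orbits of $n$-chains with $c\le c_0$. Prepending $c$ to a chain is a contraction, so $P_\bullet$ resolves the constant functor $\C$. Moreover
\[
P_n=\bigoplus_{\sigma\bmod H}\C[\operatorname{Mor}(-,c_0)]_{H_\sigma}.
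\]
Each $H_\sigma$ acts through a finite group, so $P_n$ is projective. Yoneda's lemma gives (1). In (2), the constant functor is the projective $\C[\operatorname{Mor}(-,e)]_{H_e}$.
\end{proof}

\section{Flats and the Weyl Category}\label{sec:flats}

\subsection{Flats}

\begin{lem}\label{lem:Delta}
There is a normal subgroup $\Delta\subset\Gamma$ of finite index that every semisimple $\rho\in\Rep^{\vs}$ maps into a torus of $G$.
\end{lem}

\begin{proof}
Embed $G$ in $\GL(N,\C)$, and let $H$ be the Zariski closure of $\rho(\Gamma)$. Its identity component $H^0$ is reductive and solvable, so it is a torus. Also $H=H^0\Pi$ with $\Pi$ finite \cite[Lemme 5.11]{BoSe}. By Jordan's theorem, $\Pi$ has an abelian subgroup of index bounded in terms of $N$. The centralizer of $H^0$ has index at most $N!$ in $H$. So $H$ has an abelian subgroup $B$ of bounded index that consists of semisimple elements.

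If $B$ is central in $G$, it lies in a torus. Otherwise choose a non-central $b\in B$. Then $Z_G(b)^0$ is a smaller reductive group, it has index at most $|W|$ in $Z_G(b)$, and its Weyl group is a subgroup of $W$. By induction, a subgroup of $B$ of index at most $|W|^{\dim G}$ lies in a torus. Take for $\Delta$ the intersection of the finitely many subgroups of $\Gamma$ whose index is at most the resulting bound.
\end{proof}

Fix any such $\Delta$. Let $\nu$ be its index, and let $A=\Delta/[\Delta,\Delta]$, a $\Gamma$-module under conjugation. Choose a section $s:\Gamma/\Delta\to\Gamma$ and define
\[
\tau:\Gamma\to A,\qquad\tau(\gamma)=\sum_{x\in\Gamma/\Delta}[\gamma\,s(x)\,s(\gamma x)^{-1}].
\]
Then $\tau(\gamma\gamma')=\tau(\gamma)+\gamma\,\tau(\gamma')$, and $\tau(\delta)=\nu[\delta]$ for $\delta\in\Delta$.

Call $L\subset G$ \emph{admissible} if $L=Z_G(B)^0$ for a subset $B$ of a maximal torus. Such a group is reductive of maximal rank, and
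\[
L=Z_G(Z(L))^0=N_G(L)^0 .
\]
Only finitely many admissible groups contain a given maximal torus. For admissible groups, $L'\subset L$ implies $Z(L)\subset Z(L')$.

A representation $\rho$ is \emph{adapted} to $L$ if $\rho(\Gamma)\subset N_G(L)$ and $\rho(\Delta)\subset Z(L)$. In that case $\Gamma/\Delta$ acts on $L$ by conjugation, and $U=\hom_\Gamma(A,Z(L))^0$ is a torus. For $h\in U$, the formula
\[
(h*\rho)(\gamma)=h(\tau\gamma)\,\rho(\gamma)
\]
defines a representation. It is adapted to $L$ and induces the same action on $L$. Moreover
\begin{equation}\label{eq:restrict}
(h*\rho)(\delta)=h[\delta]^\nu\rho(\delta)\qquad(\delta\in\Delta).
\end{equation}
So the orbit $Q=U*\rho$ is a translate of a torus isogenous to $U$.

A \emph{flat} is a pair $c=(L,Q)$ obtained in this way. It is determined by $L$ and any point of $Q$. We write $L_c$, $Q_c$, $U_c$ for its constituents, and $N_c$ for its stabilizer under conjugation by $G$. We put
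\[
Z_c=(L^\Gamma)^0,\qquad D_c=(Z(L)^\Gamma)^0,\qquad\zz_c=\operatorname{Lie}Z(L).
\]
The group $Z_c$ is reductive, because $\Gamma$ acts on $L$ through a finite group. The Lie algebra of the torus $D_c$ is $\dd_c=H^0(\Gamma,\zz_c)$. That of $U_c$ is $\uu_c=\hom_\Gamma(A,\zz_c)$, which restriction to $\Delta$ identifies with $H^1(\Gamma,\zz_c)$. Invariant forms give $H^p(Q_c)=\Lambda^p\uu_c^*$, of type $(p,p)$.

Write $c\le c'$ if $L_{c'}\subset L_c$ and $Q_c\subset Q_{c'}$. In that case
\[
U_c\subset U_{c'},\qquad D_c\subset D_{c'}\subset Z_{c'}\subset Z_c .
\]

\begin{prop}\label{prop:flats}
\begin{enumerate}
\item The union of the $Q_c$ is the set of semisimple points of $\Rep^{\vs}$. Each such point $\rho$ lies in a least flat $c(\rho)$.
\item The morphism $\pi|_{Q_c}$ is finite.
\item There are finitely many conjugacy classes of flats, and finitely many flats below a given one.
\item $N_c^0=Z_c$.
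\end{enumerate}
In particular, $\M^{\vs}=\bigcup_c\pi(Q_c)$ and $\Rep^{\vs}$ are Zariski closed.
\end{prop}

\begin{proof}
(1) An adapted representation maps $\Delta$ into a torus, so it is semisimple and virtually abelian. Conversely, a semisimple $\rho\in\Rep^{\vs}$ is adapted to $Z_G(\rho(\Delta))^0$. This group contains every other $L$ to which $\rho$ is adapted, so it defines the least flat.

(2) We may assume $T\subset L_c$. Evaluate at generators $\delta_1,\dots,\delta_l$ of $\Delta$. The resulting map $Q_c\to T^l$ is finite by \eqref{eq:restrict}. Its composite with $T^l\to(G\quot G)^l$ is finite and factors through $\pi$.

(3) Up to conjugacy there are finitely many $L$, so fix one. The homomorphisms from the finite group $\Gamma/\Delta$ to $N_G(L)/Z(L)$ form finitely many conjugacy classes \cite{We}, so fix one of these too. If $\rho$ is an adapted representation lifting it, the other lifts are the $z\rho$ with $z\in Z^1(\Gamma,Z(L))$. This is a diagonalizable group with Lie algebra
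\[
Z^1(\Gamma,\zz)=B^1(\Gamma,\zz)\oplus\{h\circ\tau:h\in\uu\}.
\]
Multiplication by a coboundary is a conjugation. Therefore
\begin{equation}\label{eq:slice}
\text{every point of }Z^1(\Gamma,Z(L))^0\rho\text{ is $Z(L)$-conjugate to a point of }U*\rho .
\end{equation}
As $Z^1(\Gamma,Z(L))$ has finitely many components, the first assertion follows.

Now fix $c'$. Finitely many admissible $L$ contain $L_{c'}$. Suppose $\rho\in Q_{c'}$ is adapted to such an $L$, and let $h\in U_{c'}$. By \eqref{eq:restrict}, $h*\rho$ is adapted to $L$ exactly when $h^\nu$ takes values in $Z(L)$. These $h$ form a closed subgroup with identity component $\hom_\Gamma(A,Z(L))^0$. So finitely many flats below $c'$ have group $L$.

(4) The group $Z_c$ fixes $Q_c$ pointwise, so it lies in $N_c^0$. Conversely, $N_c^0\subset L_c$. If $g\in N_c^0$ and $\rho\in Q_c$, then $g\rho g^{-1}\in Q_c$ agrees with $\rho$ on $\Delta$. By \eqref{eq:restrict} it lies in a finite set. Since $N_c^0$ is connected, it fixes $\rho$, and so lies in $Z_c$.
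\end{proof}

\subsection{The Weyl Category}

Let $\Fl$ be the poset of flats with $Q_c\subset R$. The \emph{Weyl category} $\W$ is the category \eqref{eq:cat} for the action of $G$ on $\Fl$ and the subgroups $Z_c$. By Proposition \ref{prop:flats}, it is equivalent to a finite category. The adjoint action makes $\uu$ and $\dd$ covariant functors on $\W$. The category depends on the choice of $\Delta$ and $\tau$, and our results hold for any choice.

For each $n$ there are finitely many conjugacy classes of $n$-chains. The stabilizer $N_\sigma$ of $\sigma=(c_0\le\dots\le c_n)$ has identity component $Z_{c_n}$. Put $W_\sigma=N_\sigma/Z_{c_n}$, a finite group.

We identify $H^*(BZ_c)$ with the invariant polynomials on the Lie algebra of $Z_c$. The next two results allow us to replace this ring by $S\dd^*$.

\begin{lem}\label{lem:tori}
For $c\in\Fl$, restriction of polynomials identifies $H^*(BZ_c)$ with the cohomology in degree $0$ of $C^\bullet_{Z_c}(\Fl_{\ge c};S\dd_{c_0}^*)$. This complex has no other cohomology.
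\end{lem}

\begin{proof}
Let $c=(L,Q)$. For a torus $D\subset Z_c$, the group $Z_L(D)=Z_G(Z(L)D)^0$ is admissible, and the points of $Q$ are adapted to it. This gives a flat $e(D)\ge c$ with $D\subset D_{e(D)}$.

For $c'\ge c$, put $\varrho(c')=e(D_{c'})$. Then $c\le\varrho(c')\le c'$, and hence $D_{\varrho(c')}=D_{c'}$. So $\varrho$ is an equivariant order-preserving retraction, with $\varrho\le\mathrm{id}$, that does not change the coefficients. The prism homotopy, which uses the chains
\[
\varrho c_0\le\dots\le\varrho c_i\le c_i\le\dots\le c_n ,
\]
shows that we may replace $\Fl_{\ge c}$ by the image of $\varrho$.

Through $c'\mapsto D_{c'}$, this image is a conjugation-invariant set of subtori of $Z_c$, ordered by inclusion. It contains every maximal torus $T'$ of $Z_c$, since $T'\subset D_{e(T')}\subset Z_c$. Apply Lemma \ref{lem:cochains} to this poset, with the centralizers of the tori in $Z_c$ as the chosen subgroups. Any two embeddings of a torus in $T'$ by conjugation differ by an element of the Weyl group of $Z_c$. So the cohomology lies in degree $0$, where it is the ring of Weyl invariants in $S(\operatorname{Lie}T')^*$. This ring is $H^*(BZ_c)$.
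\end{proof}

\begin{prop}\label{prop:compare}
The complexes
\[
C_G^\bullet\bigl(\Fl;\Lambda\uu_{c_0}^*\otimes H^*(BZ_{c_n})\bigr)\quad\text{and}\quad C_G^\bullet\bigl(\Fl;\Lambda\uu_{c_0}^*\otimes S\dd_{c_0}^*\bigr)
\]
are joined by $\C[f_1,\dots,f_m]$-linear quasi-isomorphisms that preserve the exterior and polynomial degrees.
\end{prop}

\begin{proof}
Consider the double complex of $G$-invariant functions that assign to a chain
\[
c_0\le\dots\le c_n\le c'_0\le\dots\le c'_{l}
\]
an element of $\Lambda\uu_{c_0}^*\otimes S\dd_{c'_0}^*$. Both complexes map to it by restriction.

For fixed $n$, it is the sum over classes of $\sigma=(c_0\le\dots\le c_n)$ of the complexes
\[
\bigl[\Lambda\uu_{c_0}^*\otimes C^\bullet_{Z_{c_n}}(\Fl_{\ge c_n};S\dd^*_{c'_0})\bigr]^{W_\sigma}.
\]
By Lemma \ref{lem:tori}, it resolves the $n$-th term of the first complex. For fixed $l$, the poset $\Fl_{\le c'_0}$ has a greatest element, and appending it to a chain is an equivariant contraction. So the double complex resolves the $l$-th term of the second complex.
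\end{proof}

\section{Mixed Hodge Structure on \texorpdfstring{$\hom(\Gamma,G)$}{Hom(F,G)}}\label{sec:rep}

\subsection{A Smooth Model of $R$}\label{sec:model}

Let $X_n$ be the set of pairs $(\sigma,\rho)$, where $\sigma$ is an $n$-chain in $\Fl$ and $\rho\in Q_{c_0}$. It is a smooth affine $G$-variety in which all orbits are closed:
\[
X_n=\coprod_{\sigma\bmod G}(G/Z_{c_n})\times_{W_\sigma}Q_{c_0},\qquad
Y_n:=X_n\quot G=\coprod_{\sigma\bmod G}Q_{c_0}/W_\sigma .
\]
Omitting and repeating flats makes $X_\bullet$ and $Y_\bullet$ simplicial varieties. Forgetting $\sigma$ gives augmentations $X_\bullet\to R$ and $Y_\bullet\to M$.

\begin{thm}\label{thm:model}
Both augmentations induce isomorphisms on integral cohomology, and hence isomorphisms of MHS.
\end{thm}

\begin{proof}
Let $q_n$ be the composite $X_n\to Y_n\to M$. The second map is finite by Proposition \ref{prop:flats}. For semisimple $\rho\in R$, let $X_n(\rho)$ be the preimage in $X_n$ of the orbit $G\rho$. It is a finite union of orbits. By Lemma \ref{lem:stalk}, the stalk at $[\rho]$ of
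\[
0\to R^j\pi_*\Z\to R^jq_{0*}\Z\to R^jq_{1*}\Z\to\cdots
\]
is the complex
\[
0\to H^j(G\rho,\Z)\to H^j(X_0(\rho),\Z)\to H^j(X_1(\rho),\Z)\to\cdots .
\]
Prepending the least flat,
\[
(c_0\le\dots\le c_n,\ \rho')\longmapsto(c(\rho')\le c_0\le\dots\le c_n,\ \rho'),
\]
is an extra degeneracy of $X_\bullet(\rho)\to G\rho$. It is equivariant, hence continuous. So the complex is exact.

Thus $R\pi_*\Z$ is quasi-isomorphic to the total complex of $Rq_{\bullet*}\Z$. Taking cohomology over $M$ proves the claim for $R$. The same argument applies to the finite maps $Y_n\to M$, whose fibres $X_n(\rho)/G$ inherit the extra degeneracy.
\end{proof}

\subsection{The Splitting}

\begin{thm}\label{thm:split}
The MHS $H^k(R,\R)$ is a direct sum of Tate structures.
\end{thm}

\begin{proof}
Let $\theta$ be the Cartan involution of $G$ with fixed group $K$. It acts on representations and on flats. We first show that every chain $\sigma$ is conjugate to one that is fixed by $\theta$ and for which $Q_{c_0}$ contains a $K$-valued representation.

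Take $\rho\in Q_{c_0}$. The diagonalizable group $\hom_\Gamma(A,Z(L_{c_0}))$ is the product of its maximal compact subgroup and the divisible group $U_{c_0}$. By \eqref{eq:restrict}, we may therefore choose $\rho$ so that $\rho(\Delta)$ lies in the maximal compact subgroup $C$ of $Z(L_{c_n})$. Then $\rho(\Gamma)C$ is a compact group, and after conjugation it lies in $K$. Each $Z(L_{c_i})$ is the Zariski closure of a subgroup of $C$. So $\theta$ preserves each $Z(L_{c_i})$, and hence each $L_{c_i}$. It also fixes $\rho$, so it fixes $\sigma$.

It follows that $\theta$ preserves $R$ and each piece of $X_n$. For $\sigma$ and $\rho$ as above, the inclusion of
\[
K/(K\cap Z_{c_n})\times(U^{\mathrm{cpt}}*\rho)\quad\text{in}\quad(G/Z_{c_n})\times Q_{c_0}
\]
is a homotopy equivalence, where $U^{\mathrm{cpt}}$ is the maximal compact subgroup of $U_{c_0}$. This subspace is fixed pointwise by $\theta$. Hence $\theta^*$ is the identity on every $H^j(X_n,\Q)$. By (H1) and Theorem \ref{thm:model}, $\theta^*$ is unipotent on $H^k(R,\Q)$. Being an involution, it is the identity.

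On the other hand, $\theta$ is a real structure on the variety $R$, so the complex linear extension of $\theta^*$ maps $F^p$ onto $\overline{F^p}$. Thus $F^p=\overline{F^p}$. On the graded piece of weight $w$, this gives $F^p=F^p\cap\overline{F^p}=0$ whenever $2p>w$. So only the types $(p,p)$ occur. The intersections of $F^p$ with the weight $\le2p$ subspaces are then real, and they split the MHS.
\end{proof}

\subsection{The Hodge Numbers}

\begin{thm}\label{thm:numbers}
We have $h^{k,p,p}(R)=\dim\mathbb H^k(\W;\mathsf K_p)$.
\end{thm}

\begin{proof}
Embed $G$ in a general linear group, and let $V$ be a highly connected Stiefel variety of frames for that group. For $Z\subset G$ connected reductive, $V/Z$ is a smooth variety approximating $BZ$. Call a map an \emph{equivalence} if it is bijective on cohomology in a range of degrees that tends to infinity with the connectivity of $V$. We work in this range throughout.

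Choose closed forms $\omega_j\in F^{d_j}\A^{2d_j}(V/G)$ representing $f_j$. By strictness, there are $\eta_j\in F^{d_j}\A^{2d_j-1}(V)$ such that $d\eta_j$ is the pullback of $\omega_j$. The projection $(G/Z)\times V\to V/Z$, $(gZ,v)\mapsto Zg^{-1}v$, is a principal $G$-bundle pulled back from $V\to V/G$. We obtain a filtered map
\[
\phi:\A(V/Z)\otimes\Lambda(y)\to\A((G/Z)\times V),\qquad dy_j=\omega_j,\quad\phi(y_j)=\eta_j .
\]
On each fibre, the $\eta_j$ restrict to free generators of $H^*(G)$. So $\phi$ is a quasi-isomorphism, by Chevalley's theorem on principal bundles \cite[Chapter IX]{GHV}.

Next let $\B'(V/Z)\subset\B(V/Z)$ be the subalgebra spanned by the forms of type $(p,q)$ with $q<p$ and the $\bar\partial$-closed forms of type $(p,p)$. It contains the leading terms of the $\omega_j$. By (H3), the maps
\[
\B(V/Z)\leftarrow\B'(V/Z)\to\bigoplus_p\gr^p_FH^{2p}(V/Z)\leftarrow H^*(BZ)
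\]
are equivalences. They remain so after we adjoin the $y_j$. Hence $\B(V/Z)\otimes\Lambda(y)$ has the bigraded cohomology of the Koszul complex in (H3), whose dimensions are the Hodge numbers of $G/Z$.

These dimensions add up to the Betti numbers of the source of $\phi$. So the spectral sequence of that filtered complex degenerates. On cohomology, $\phi$ is now a filtered bijection between spaces whose graded pieces have equal dimensions, and so it is a filtered isomorphism. Therefore $\gr_F\phi$ is an equivalence.

Now take $Z=Z_{c_n}$ and multiply by the invariant forms on $Q_{c_0}$. We get a zigzag of equivalences between
\[
\B\bigl((G/Z_{c_n})\times Q_{c_0}\times V\bigr)\quad\text{and}\quad\Lambda\uu^*_{c_0}\otimes H^*(BZ_{c_n})\otimes\Lambda(y).
\]
The forms $\omega_j$ and $\eta_j$ do not depend on $Z$. So every map in the zigzag commutes with inclusions and conjugations of $Z$ and of $Q_{c_0}$, that is, it is a map of coefficient systems on $\Fl$. Each $N_\sigma$ acts on these systems through the finite group $W_\sigma$. Hence the zigzag induces equivalences on the total complexes of invariant cochains.

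On the left, by (H2), the result computes $\gr_FH^*(X_\bullet\times V)$. In our range this is $\gr_FH^*(R)$, by Theorem \ref{thm:model}. On the right, by Proposition \ref{prop:compare} and Lemma \ref{lem:cochains}, it computes $\mathbb H^*(\W;\mathsf K)$. Finally, $h^{k,p,p}(R)=\dim\gr_F^pH^k(R)$ by Theorem \ref{thm:split}.
\end{proof}

\section{Mixed Hodge Structure on \texorpdfstring{$\hom(\Gamma,G)\quot G$}{Hom(F,G)//G}}\label{sec:char}

\begin{thm}\label{thm:char}
The MHS $H^k(M,\Q)$ is a direct sum of Tate structures, in which $\Q(-p)$ has multiplicity $\dim H^{k-p}(\W;\Lambda^p\uu^*)$.
\end{thm}

\begin{proof}
In the spectral sequence (H1) of $Y_\bullet$, the row
\[
E_1^{\bullet,p}=C^\bullet_G(\Fl;\Lambda^p\uu_{c_0}^*)
\]
is pure of type $(p,p)$. So the sequence degenerates at $E_2^{i,p}=H^i(\W;\Lambda^p\uu^*)$. By Theorem \ref{thm:model}, this gives the Hodge numbers of $M$.

Let $\kappa\ge1$ be a common multiple of the numbers of components of the groups $\hom_\Gamma(A,Z(L_c))$. For $\rho\in Q_c$, the restriction $\rho|_\Delta$ is an element $\rho_A$ of this group, and $\rho_A^\kappa\in U_c$. Put $\psi(\rho)=\rho_A^\kappa*\rho\in Q_c$. The formula does not depend on $c$ and commutes with conjugation, so it defines an endomorphism of $Y_\bullet$. By \eqref{eq:restrict},
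\[
\psi(h*\rho)=h^{1+\kappa\nu}*\psi(\rho).
\]
Hence $\psi^*$ acts on the $p$-th row by the scalar $(1+\kappa\nu)^p$. Its generalized eigenspaces on $H^k(M,\Q)$ are therefore rational sub-MHS, each pure of a single type $(p,p)$.
\end{proof}

Theorems \ref{thm:model}, \ref{thm:split}, \ref{thm:numbers} and \ref{thm:char} prove Theorems \ref{thm:MHS} and \ref{thm:formula}. At $t=-1$ we obtain closed formulas for the $E$-polynomials.

\begin{cor}
Let $\sigma=(c_0<\dots<c_n)$ run over the finitely many conjugacy classes of strict chains in $\Fl$. Then, with $q=uv$,
\begin{align*}
\mu_M(-1,u,v)&=\sum_\sigma\frac{(-1)^n}{|W_\sigma|}\sum_{w\in W_\sigma}\det(1-qw\mid\uu_{c_0}),\\
\mu_R(-1,u,v)&=\prod_{j=1}^m(1-q^{d_j})\sum_\sigma\frac{(-1)^n}{|W_\sigma|}\sum_{w\in W_\sigma}\frac{\det(1-qw\mid\uu_{c_0})}{\det(1-qw\mid\dd_{c_0})}.
\end{align*}
\end{cor}

\begin{proof}
In each Hodge degree, take the Euler characteristic of the normalized complex of Lemma \ref{lem:cochains}, and apply Molien's formula.
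\end{proof}

\section{The Identity Component}\label{sec:identity}

Call a character $\chi\ne1$ of $\Z^r$ \emph{bad} if it has finite order and $H^1(\Gamma,\C_\chi)\ne0$. Regard $T^r=\hom(\Z^r,T)$ as a subvariety of $\Rep^{\vs}$. The pair $(T,T^r)$ is the flat with group $T$ through the trivial representation. Put $M^T=\pi(T^r)$.

\begin{lem}\label{lem:torus}
Suppose that there is no bad character, or that $G=\GL(l,\C)$ and there is none of order at most $l$. Then $M^0=M^T$.
\end{lem}

\begin{proof}
Let $c$ be a flat that contains some $\rho\in T^r$. Then $\zz_c$ is a sum of characters of $\Z^r$ of finite order. For $\GL(l,\C)$, it is the permutation module on the blocks of $L_c$, so these orders are at most $l$.

By hypothesis, $\uu_c=H^1(\Gamma,\dd_c)$. So the elements of $U_c$ take values in $D_c$, and $Q_c\subset\hom(\Z^r,D_c)\,\rho$. The group $\rho(\Gamma)$ is central in $Z_G(\rho)^0$, so it lies in a maximal torus of $Z_G(\rho)^0$ that contains $D_c$. Hence $\pi(Q_c)\subset M^T$.

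Thus each of the finitely many closed sets $\pi(Q_c)$ is either contained in $M^T$ or disjoint from it. So $M^T$ is a connected component of $\M^{\vs}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(1)$\Rightarrow$(2). Two points of $T^r$ that are conjugate under $G$ are conjugate under $W$. By Lemma \ref{lem:torus}, the finite map $T^r/W\to M^0$ is therefore a homeomorphism. Over $[\rho]$, with $\rho\in T^r$, the map $(G/T)\times_WT^r\to R^0$ restricts on closed orbits to
\[
G/\bigl(N_G(T)\cap Z_G(\rho)\bigr)\to G/Z_G(\rho).
\]
Its fibre is the variety of maximal tori of $Z_G(\rho)^0$, which is rationally acyclic, as in \cite{Ba}. Lemma \ref{lem:stalk} and the Leray spectral sequence give (2).

(2)$\Rightarrow$(3). The right-hand sides of \eqref{eq:FLS-R} and \eqref{eq:FLS-M} are the mixed Hodge polynomials of the two models \cite{FLS,FS}.

(3)$\Rightarrow$(1). Suppose that $\chi$ is a bad character of least order $n$, and let $G=\SL(n,\C)$ with $T$ diagonal. Shrink $\Delta$ so that it lies in $\ker\chi$. Let $\zeta$ be a primitive $n$-th root of unity. A nonzero class in $H^1(\Gamma,\Q(\zeta)_\chi)$ defines an affine action of $\Gamma$ on the line $\Q(\zeta)$ without a fixed point. For a suitable origin, its image is $I\rtimes\langle\zeta\rangle$, where $I$ is a nonzero finitely generated $\Z[\zeta]$-submodule.

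For $\lambda\in\hom(I,\C^*)$, induce $\lambda$ to $I\rtimes\langle\zeta\rangle$ and pull back to $\Gamma$. Since $\sum_j\zeta^j=0$, the determinant is a power of $\chi$ that does not depend on $\lambda$. After twisting by a fixed character of $\Z^r$, we obtain a connected family of monomial semisimple representations $\rho_\lambda:\Gamma\to G$. We have $[\rho_1]\in M^T$, so the family lies in $R^0$.

Let $\zeta'$ be a power of $\zeta$ of prime order. Since $1-\zeta'$ is not a unit, some $\lambda\ne1$ is fixed by $\zeta'$. Then $\rho_\lambda$ is reducible by Mackey's criterion, and it is not conjugate to $\rho_1$. There are two cases.

\emph{Case 1: $[\rho_\lambda]\notin M^T$.} Conjugate $\rho_\lambda$ to a block diagonal representation $\alpha\oplus\beta$, and let $D\subset T$ be the connected centre of the block subgroup. Suppose that the fixed locus $(R^0)^D$ is connected. Then $\alpha$ and $\beta$ lie in the identity components for smaller general linear groups. By Lemma \ref{lem:torus} and the minimality of $n$, they are sums of characters of $\Z^r$. This is a contradiction, so $(R^0)^D$ is disconnected.

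The total Betti number of a variety with a torus action is at least that of the fixed locus. Apply this to $D$ acting on $R^0$. Then apply it to $T$ acting on the component of $(R^0)^D$ that contains $T^r$, whose fixed locus has $T^r$ as a component. We obtain $\dim H^*(R^0)>2^{rm}$. But \eqref{eq:FLS-R} gives exactly $2^{rm}$, because $H^*(G/T)$ is the regular representation of $W$.

\emph{Case 2: $[\rho_\lambda]\in M^T$.} Let $c=(T,Q)$ be the flat with group $T$ through $\rho_1$. It is maximal, and $[\rho_\lambda]\in\pi(Q)$ by \eqref{eq:slice}. If $c'<c$, then $L_{c'}$ has fewer than $n$ blocks, and $\Gamma$ permutes them transitively through $\chi$. So $\zz_{c'}$ is a sum of nontrivial powers of $\chi$ of order less than $n$. Hence $\uu_{c'}=0$, and $Q_{c'}$ is a point. By Proposition \ref{prop:flats}, all but finitely many points of $Q$ lie in no flat other than $c$.

Let $M'\subset M^0$ be the union of the images of the flats in $R^0$ that are not conjugate to $c$. Then $M^0=\pi(Q)\cup M'$, the intersection $\Sigma=\pi(Q)\cap M'$ is finite, and $M^T\subset M'$. The distinct points $[\rho_1]$ and $[\rho_\lambda]$ of $\Sigma$ are connected both within $\pi(Q)$ and within $M'$. So the Mayer-Vietoris map $H^0(\Sigma)\to H^1(M^0)$ is nonzero, and $h^{1,0,0}(M^0)>0$. This contradicts \eqref{eq:FLS-M}.
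\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $\Gamma$ be the free metabelian group of rank $r\ge2$, and $G=\SL(2,\C)$. Every semisimple representation is conjugate into $N_G(T)$, and every $r$-tuple in $N_G(T)$ defines a representation. So the character variety $M$ is the union of $T^r/W$ and of one copy of $T^{r-1}/W$ for each of the $2^r-1$ nontrivial homomorphisms $\Gamma\to W$.

Each copy meets $T^r/W$ in $2^{r-1}$ points, and these points are all distinct. Two copies meet only at representations onto the quaternion group of order $8$. There are $(2^r-1)(4^{r-1}-2^{r-1})/6$ classes of these, and each lies on three copies. The incidence graph is thus connected, with first Betti number
\[
b=\tfrac13(2^r-1)(2^{r-1}-1)(2^{r-1}+3).
\]
Put $x=tuv$, $e_l=\frac12\bigl((1+x)^l+(1-x)^l\bigr)$ and $P=bt+(2^r-1)(e_{r-1}-1)$. Then
\[
\mu_M=e_r+P .
\]

The only flats with $\dd\ne0$ are the conjugates of the maximal flat $(T,T^r)$. Hence $H^*(\W;\Lambda\uu^*\otimes S\dd^*)$ is the direct sum of the free $\C[f_1]$-module $[\Lambda(\mathfrak t^r)^*\otimes S\mathfrak t^*]^W$ and of a module killed by $f_1$, with Hilbert series $P$. Formula \eqref{eq:R} gives
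\[
\mu_R=\tfrac12\bigl((1+tx)(1+x)^r+(1-tx)(1-x)^r\bigr)+(1+tx^2)\,P .
\]

For $r=2$ we get $\mu_M=1+5t+t^2u^2v^2$. With the groups $\SL(2,\C)^{k-p}\times(\C^*)^p$, the same $\Gamma$ therefore has $h^{k,p,p}(M^0)\ne0$ for any given $0\le p\le k$. For nilpotent groups, only $p=k$ occurs.
\end{example}

\begin{example}
Let $\mathcal K$ be a flag complex with vertices $1,\dots,s$; every finite polyhedron has such a triangulation. Let $\Pi\subset G=\GL(2^s,\C)$ be the finite irreducible group generated by the Pauli matrices $\mathsf x_j,\mathsf z_j$ on the factors of $(\C^2)^{\otimes s}$. Put $P_i=\mathsf x_i\prod_j\mathsf z_j$, where $j$ runs over the vertices $j<i$ that are not adjacent to $i$. These involutions commute for adjacent vertices and anticommute otherwise. Under conjugation by $\Pi$, the matrix $P_i$ spans the eigenspace of a character $\epsilon_i:\Pi\to\{\pm1\}$.

Let $\Gamma=\Z^s\rtimes\Pi$, where $\Pi$ acts on the $i$-th generator through $\epsilon_i$. Let $M$ be the open and closed set of classes whose restriction to $\Pi$ is the defining representation. If $g_i$ is the image of the $i$-th generator, then $g_i+g_i^{-1}$ is a scalar and $g_i-g_i^{-1}$ is a multiple of $P_i$. So
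\[
g_i=\tfrac12(z_i+z_i^{-1})+\tfrac12(z_i-z_i^{-1})P_i
\]
for a unique $z_i\in\C^*$. Imposing that the $g_i$ commute gives
\[
M=\bigl\{z\in(\C^*)^s:\{i:z_i\ne\pm1\}\in\mathcal K\bigr\}.
\]

This is a union of translated coordinate tori whose intersections are connected or empty. By Mayer-Vietoris, its cohomology of weight zero is that of the nerve. The nerve is unchanged if $\C^*$ is replaced by $[-1,1]$, which turns $M$ into the real moment-angle complex of $\mathcal K$. The decomposition of that complex in \cite{BBCG} yields
\[
\dim H^k(\W;\C)=h^{k,0,0}(M)=\sum_{J\subset\{1,\dots,s\}}\dim\widetilde H^{k-1}(\mathcal K_J),
\]
where $\mathcal K_J$ is the full subcomplex on $J$. So any formula for $\mu_M$ that covers virtually abelian groups must account for the Betti numbers of arbitrary finite complexes.
\end{example}

\end{document}
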